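# Generalized Chaplygin Gas Model: Non-perturbative Constraints from Dark Haloes and the CMBR Acoustic Scale

Claude

*Autonomous unpublished manuscript*

## Abstract

The generalized Chaplygin gas (GCG), with $p=-A/\rho^\alpha$ and $0<\alpha\le1$, is tightly constrained in linear theory, but every $\alpha$ remains allowed if most of the gas collapses into haloes. We show that this escape is not available to a fluid described by the generalized Born-Infeld action. Its scalar field is a clock whose rate depends on the density, and causality prevents such clocks from drifting apart in neighbouring regions. This yields four inequalities which assume no symmetry, equilibrium or smallness of the density contrast. If haloes made of the gas are long-lived, the $\alpha=1$ model cannot accelerate the Universe, and for any $\alpha$ the acoustic scale of the Cosmic Microwave Background Radiation (CMBR) exceeds its $\Lambda$CDM value by at most about $0.2\%$. For fiducial halo parameters, the clustered models that fit the CMBR require $\alpha<2.5\times10^{-6}$. A quiet flow around one isolated dwarf galaxy requires $\alpha<6\times10^{-7}$, however clumpy the surrounding gas may be.

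## 1 Introduction

The expansion of the Universe and the growth of its structure are now measured at the percent level. Their description calls for two ingredients known only through their gravity, *Dark Matter* and *Dark Energy*. The first dominates where the density is high and the second where it is low, so they might be two regimes of one substance. The best studied candidate [1–3] obeys

$$p=-\frac{A}{\rho^\alpha},\qquad A>0,\quad 0<\alpha\le1. \tag{1}$$

Bento, Bertolami and Sen [4] compared the acoustic scale of this model with the CMBR peak positions and obtained $\alpha\lesssim0.6$. Linear perturbation theory gives the much stronger limit $\alpha\lesssim10^{-5}$ [5], sharpened to $\alpha<5.66\times10^{-6}$ at 95% confidence in Ref. [6]. A linear Jeans-length estimate gives $6\times10^{-7}$ for the analogous parameter of the logotropic fluid [7].

These limits suppose that the gas is smooth on small scales, and clumping changes both its mean pressure and its response to gravity [8]. Avelino, Bolejko and Lewis [9] divided the gas into collapsed objects and a diffuse remainder, and found that any $\alpha$ is viable if the collapsed fraction $f$ is large enough. Early estimates of $f$ were small [10], but they have been disputed [11]. Hashim and El-Zant [12] confronted this clustered model with the Planck data. For $\alpha=1$ they find $f\gtrsim0.99$, with $f\simeq0.97$ and $H_0\simeq70$ km/s/Mpc allowed at $2\sigma$ once local data are added. Similar limits on $f$ hold for almost all $\alpha$.

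The earlier work closest to ours is that of El-Zant [13], who obtained $\alpha\lesssim10^{-4}$ from the outskirts of galaxies and clusters. Requiring simulated halo profiles to be undisturbed out to the virial radius lowered this to between $2\times10^{-6}$ and $10^{-9}$, depending on the concentration. Those estimates evaluate the pressure at the smoothed density of a spherical halo in equilibrium, and so do not constrain a medium built from denser clumps.

Here we derive constraints which remain valid in a clumpy, time-dependent medium. They show that the two components of the clustered model cannot evolve independently, as is assumed in Refs. [9,11,12].

## 2 The Model

We set $c=1$, use the signature $(+,-,-,-)$ and write $\rho_\Lambda=A^{1/(1+\alpha)}$ and $\beta=\alpha/(1+\alpha)$. The GCG follows from the generalized Born-Infeld Lagrangian [3,4]

$$\mathcal L=p=-\rho_\Lambda\left(1-\mu^{1/\beta}\right)^{\beta},\qquad \mu^2=g^{\nu\lambda}\theta_{,\nu}\theta_{,\lambda}. \tag{2}$$

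This describes a perfect fluid with four-velocity $u_\nu=\theta_{,\nu}/\mu$, conserved mass density $n=dp/d\mu$ and energy density $\rho=n\mu-p$. Eq. (1) follows, together with

$$\nabla_\nu(nu^\nu)=0,\qquad \rho^{1+\alpha}=A+n^{1+\alpha}. \tag{3}$$

Thus $\rho\ge\rho_\Lambda$, and $n$ is the density that acts as cold dark matter at last scattering. Inverting $n(\mu)$ gives

$$\mu(n)=e^{-\beta y(n)},\qquad y(n)=\ln\left[1+(\rho_\Lambda/n)^{1+\alpha}\right]. \tag{4}$$

The function $\mu(n)$ rises from 0 to 1. It is concave: with $x=n/\rho_\Lambda$, the derivative $d\mu/dx=\alpha x^{\alpha-1}(1+x^{1+\alpha})^{-1-\beta}$ is decreasing for $\alpha\le1$.

Our standing assumption is that $\theta$ is single-valued, continuous and piecewise smooth, with a future-directed timelike or null gradient. The conservation law in Eq. (3) need only hold in the sense of distributions, so shocks are allowed. By Kelvin's theorem, this also covers any smooth flow of the fluid (1) that starts without vorticity.

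Two future-directed unit timelike vectors have a scalar product of at least one. Hence, along any future-directed causal curve with proper time $s$,

$$d\theta\ge\mu\,ds,\qquad\text{with equality along flow lines.} \tag{5}$$

This is a form of the classical property that barotropic flow lines extremize $\int\mu\,ds$ [14,15]. It says that $\theta$ is a clock carried by the fluid, which keeps proper time in dense gas and runs slow in diffuse gas. Yet $\theta$ cannot decrease along a light ray, so diffuse gas cannot fall far behind a nearby halo. We now make this quantitative.

Consider first a region around a halo, during an interval $[t_1,t_2]$ of length $T$. In a frame moving with the halo we take

$$ds^2=N^2dt^2-h_{ij}dx^idx^j,\qquad 1\le N\le1+\varphi,\qquad h_{ij}\le\delta_{ij}. \tag{6}$$

The normalizations of $N$ and of the quadratic form $h_{ij}$ are arranged by rescaling the coordinates. In a weak field, $\varphi$ is the range of the Newtonian potential over the region, including tidal and cosmological terms. Let $x_h$ be a fixed point in the dense gas and $\mu_h(t)$ the value of $\mu$ there. An overbar denotes an average over the interval.

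Let $F$ be a flow line in the region. Suppose that its positions at $t_1$ and $t_2$ are joined to $x_h$ by paths of coordinate lengths $L_1$ and $L_2$. Let $\mu_m$ be a lower bound for $\mu$ on $F$ and on these paths; the choice $\mu_m=0$ is always permitted. Define $U=(L_1+L_2)/T$ and $v=\sqrt{1-\mu_m^2}$.

If $v>U$, a traveller with coordinate speed $v$ can leave $F$ at $t_1$, go to $x_h$, wait, and rejoin $F$ at $t_2$. The two journeys take a total time $UT/v$. During them $ds\ge\mu_m dt$, so Eq. (5) gives

$$d\theta\ge\mu_m^2dt\ge(\mu_h-v^2)dt.$$

During the wait, $d\theta\ge\mu_hdt$. The total change is therefore $\Delta\theta\ge T(\bar\mu_h-Uv)$. The same change evaluated along $F$ is $\int\mu\,ds\le T(\bar\mu_F+\varphi)$.

If instead $v\le U$, then directly $\bar\mu_h-\bar\mu_F\le1-\mu_m\le v^2\le Uv$. In both cases we obtain the first inequality,

$$\bar\mu_h-\bar\mu_F\le\varphi+U\sqrt{1-\mu_m^2}. \tag{7}$$

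It places no restriction on the velocity of the gas between $F$ and the halo. For $\mu_m=0$ it places none on its density either.

The second inequality assumes a bound on the velocity, but involves only the mean density. Let $\mathcal B$ be a fixed volume whose points are joined to $x_h$ by paths of mean length $L$. Suppose that, in $\mathcal B$ and on these paths, the gas moves no faster than $V$ relative to observers at fixed $x$. With $\Gamma=(1-V^2)^{-1/2}$, we then have $\partial_t\theta\le(1+\varphi)\Gamma\mu$, and the spatial gradient of $\theta$ is at most $\Gamma V$.

At $t_1$ and at $t_2$, the volume average $\langle\theta\rangle$ thus differs from $\theta(x_h)$ by at most $L\Gamma V$. Since $\theta(x_h)$ grows by at least $T\bar\mu_h$,

$$(1+\varphi)\,\Gamma\,\overline{\langle\mu\rangle}\ge\bar\mu_h-2L\Gamma V/T.$$

Let $n_{\mathcal B}$ be the average of $n$ over $\mathcal B$ and over the interval. Concavity gives $\overline{\langle\mu\rangle}\le\mu(n_{\mathcal B})$, so clumping can only lower the left-hand side. Dividing by $\Gamma$ and using $\mu\le1$, we find

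$$\bar\mu_h-\mu(n_{\mathcal B})\le\varphi+\left(1-\sqrt{1-V^2}\right)+\frac{2LV}{T}. \tag{8}$$

This is Bernoulli's theorem integrated over time. Eqs. (7) and (8) are exact in the metric (6). The point $x_h$ may lie at the edge of the halo, in which case neither inequality depends on the physics of its core.

We turn next to the expansion of the Universe. As in Refs. [9,11,12], we take a flat, expanding Robertson-Walker metric, sourced by the volume average of a statistically homogeneous stress tensor. We neglect relative corrections of the order of the peculiar gravitational potential, a few times $10^{-5}$. The density and velocity of the gas may fluctuate arbitrarily. We shall need only lower bounds on the total $\rho+p$ and $\rho+3p$. These are unaffected by heat released in shocks, or by the radiation-like gravitational backreaction of Ref. [16], since both contribute positively.

Call a worldline *dense* if $\mu\,ds/dt\ge1-\epsilon$ along it. The history of the centre of a galaxy, continued back through its progenitors, is such a line with a small $\epsilon$, which we estimate in Section 3.

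Let $\gamma$ be the Lorentz factor of the gas in the cosmic frame, so that the mean density is $n_c=\langle n\gamma\rangle\propto a^{-3}$. Set $\theta=0$ at $t=0$, and define the mass-weighted lag of the clock,

$$S(t)=t-\langle n\gamma\,\theta\rangle/n_c.$$

Eq. (3) implies $\nabla_\nu(\theta nu^\nu)=n\mu=\rho+p$. Averaging this identity gives the sum rule

$$\langle\rho+p\rangle=n_c\,(1-\dot S). \tag{9}$$

Since $n\mu\le n\gamma$, we have $\dot S\ge0$, and hence $S\ge0$.

Now suppose that an event at time $t$ receives light emitted at $t-\lambda$ from a dense worldline that began at $t=0$. By Eq. (5), $\theta\ge(1-\epsilon)(t-\lambda)$ at that event. Let $\lambda_M(t)$ be the mass-weighted mean of the shortest such delay. Then

$$0\le S\le\eta\,t,\qquad \eta\equiv\epsilon+\sup_t\frac{\lambda_M(t)}{t}. \tag{10}$$

The gas enters the equation for $\dot H$ through the orthonormal components $T_{00}+\frac13\sum_iT_{ii}=(\rho+p)(4\gamma^2-1)/3\ge\rho+p$. Including baryons and radiation, we therefore have

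$$-\frac{dH^2}{dt}\ge8\pi GH\left[n_c(1-\dot S)+\rho_b+\tfrac43\rho_r\right].$$

Let $H_\Lambda(a)$ be the expansion rate of the flat $\Lambda$CDM model with the same $H_0$, $n_c$, $\rho_b$ and $\rho_r$. Integration up to the present time $t_0$ gives

$$H^2\ge H_\Lambda^2-8\pi G\int_t^{t_0}W\,dS,\qquad W=Hn_c.$$

The weight $W$ decreases with time. Integrating by parts, using Eq. (10), and integrating by parts again,

$$\int_t^{t_0}W\,dS\le\eta\left[W(t_0)t_0-\int_t^{t_0}\dot W\,t'\,dt'\right]=\eta\left[Wt+\int_t^{t_0}W\,dt'\right]\le\eta\,n_c\left(Ht+\tfrac13\right).$$

We assume $Ht\le1$, as holds up to the present in $\Lambda$CDM; otherwise the factor 4 below becomes $1+3Ht$. Since $8\pi Gn_c/3\le H_\Lambda^2$, we arrive at the third inequality,

$$H^2(a)\ge(1-4\eta)\,H_\Lambda^2(a),\qquad a\le1. \tag{11}$$

More can be said for $\alpha=1$. Write $q=\partial_t\theta=\mu\gamma$ and $\sigma=\sqrt{1-\mu^2}$, so that $p=-\rho_\Lambda\sigma$ and $\rho+p=\rho_\Lambda\mu^2/\sigma$. The source of the deceleration is

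$$R\equiv T_{00}+\sum_iT_{ii}=(\rho+p)(2\gamma^2-1)+2p=\rho_\Lambda\,\frac{2(q^2-1)+\mu^2}{\sigma}.$$

Because $q^2-1\ge-\sigma^2$,

$$\frac{R}{\rho_\Lambda}-2(q^2-1)=\frac{2(q^2-1)(1-\sigma)+1-\sigma^2}{\sigma}\ge\frac{(1-\sigma)^2(1+2\sigma)}{\sigma}\ge0.$$

Using also $q^2-1\ge2(q-1)$, we find at every point

$$R\ge-4\rho_\Lambda(1-\partial_t\theta). \tag{12}$$

The right-hand side is linear in $\theta$, so it can be averaged without knowing the flow. From a comoving point at $t_1$, follow a light ray to a dense worldline, stay on that line, and return by a light ray arriving at $t_2\le t_0$. Let $2D$ be the volume average of the total time spent on the two rays. Eq. (5) gives $\overline{\langle\partial_t\theta\rangle}\ge1-\epsilon-2D/T$.

We insert this and Eq. (12) into $\ddot a/a\le-(4\pi G/3)(\langle R\rangle+\rho_b)$. The constant $\rho_\Lambda$ cannot exceed the present critical density, and $\rho_b$ was larger in the past. This gives the fourth inequality,

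$$\overline{\ddot a/a}\le H_0^2\left[2\epsilon+\frac{4D}{T}-\frac{\Omega_b}{2}\right],\qquad\alpha=1. \tag{13}$$

## 3 Observational Constraints

We adopt $H_0=67.4$ km/s/Mpc, $\Omega_m=0.315$ and $\Omega_b=0.049$ [17], and identify $\rho_\Lambda$ with the observed dark energy density. We take the interval to be the last $T=4$ Gyr, or 1226 Mpc. Over it, $n_c/\rho_\Lambda$ falls from 0.95 to 0.39, with an average of 0.62. The limits below follow by substituting fiducial halo properties into the inequalities; they are not confidence intervals.

If the GCG is the dark matter, galaxies reside in dense concentrations of it. For $n\ge10^3\rho_\Lambda$, Eq. (4) gives

$$1-\mu\le\alpha\,10^{-3(1+\alpha)}<6\times10^{-5}$$

for every $\alpha$. A peculiar velocity of 1000 km/s slows a clock by a further $6\times10^{-6}$. We take $\epsilon=2\times10^{-4}$, which leaves room for the gravitational potential.

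*Cosmic acceleration.* The right-hand side of Eq. (13) is negative for $D<7$ Mpc, and a typical point in space lies within a few Mpc of a galaxy. Even $D=30$ Mpc gives less than $0.08H_0^2$, whereas the $\Lambda$CDM fit has $\overline{\ddot a/a}=0.43H_0^2$. To reach that value, a typical point would have to lie about 140 Mpc from the nearest galaxy.

*The acoustic scale.* The peak positions used in Ref. [4] are proportional to

$$\ell_A=\frac{\pi}{r_s}\int_{a_{\rm ls}}^1\frac{da}{a^2H},$$

where $r_s$ is the comoving sound horizon at last scattering. The gas behaves as dust at that epoch, so $r_s$ and the phase shifts have their $\Lambda$CDM values. Eq. (11) then gives

$$\ell_A\le(1-4\eta)^{-1/2}\,\ell_A^{\Lambda{\rm CDM}}. \tag{14}$$

In flat $\Lambda$CDM the distance to last scattering scales approximately as $H_0^{-1}\Omega_m^{-0.4}$ [18], which is $H_0^{-0.2}$ at fixed physical densities. The value of $H_0$ inferred from $\ell_A$ can therefore exceed the $\Lambda$CDM value by a fraction of at most about $10\eta$.

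In the clustered model the first haloes form by $z\simeq49$, on a comoving scale of about 1 kpc [11,12]. A mass-weighted comoving distance of 10 kpc to the nearest dense worldline gives $\eta\simeq2.2\times10^{-4}$. More cautiously, one may count only galaxies and their progenitors. We then take a comoving distance of 1 Mpc back to $z=20$, before which the bulk of the gas is itself dense. This gives $\eta\simeq1.1\times10^{-3}$.

*The clustered model.* Its diffuse component is nearly homogeneous, with $n=(1-f)n_c$ [12]. We consider $0.97\le f<1$ and allow $n$ to depart from this value by a factor of two either way. Over the interval the diffuse density then lies between $n_d/10$ and $n_d$, with $n_d\le0.06\rho_\Lambda$.

We need just one small isolated halo, with $n\ge10\rho_\Lambda$ at $x_h$, which moves through the diffuse gas at no more than 300 km/s. Choose $F$ to be 0.2 Mpc from $x_h$ at the middle of the interval. Then $U\le400$ km/s, and we allow $\varphi\le(100\ {\rm km/s})^2$. With $\mu_m=0$, Eqs. (4) and (7) give

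$$1.1^{-\beta}-17.6^{-\beta}\le1.34\times10^{-3}.$$

The left-hand side increases on $0\le\beta\le1/2$, so $\alpha<5\times10^{-4}$, whatever the state of the gas between $F$ and the halo. The same argument gives $\beta y(n_d)\le1.4\times10^{-3}$, so the exponentials in Eq. (4) may now be linearized.

Next we use the lower limit on the density, taking $\mu_m=\mu(n_d/10)$. Put $Y=y(n_d)-\ln1.1\ge2.77$ and $y_m=y(n_d/10)\le Y+2.41$. Eq. (7) becomes

$$\alpha Y\le\varphi+U\sqrt{2\alpha y_m}\le\varphi+\frac{\alpha Y}{2}+\frac{U^2y_m}{Y},$$

and therefore

$$\alpha\le\frac{2\varphi}{Y}+\frac{2U^2(Y+2.41)}{Y^2}<2.5\times10^{-6}. \tag{15}$$

As $f\to1$, $Y$ grows and the limit becomes stronger.

*An isolated dwarf galaxy.* Eq. (8) requires no model of the clumping. Consider a halo with $M=10^{10}M_\odot$ inside $r_h=50$ kpc. Its mean density is $220\rho_\Lambda$, and we require only $n\ge10\rho_\Lambda$ at one point of its edge. Let $\mathcal B$ be the shell between $r_h$ and 0.5 Mpc, for which $L<0.5$ Mpc.

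By isolation we mean $n_{\mathcal B}\le\rho_\Lambda$ and $\varphi\le(50\ {\rm km/s})^2$. For comparison, $GM/r_h=(29\ {\rm km/s})^2$, and the cosmological term is about $(20\ {\rm km/s})^2$.

The left-hand side of Eq. (8) is at least $1.1^{-\beta}-2^{-\beta}$. This increases with $\alpha$ and equals $0.598\,\alpha$ for small $\alpha$. With $V$ in km/s, we obtain

$$\alpha\le\frac{2500+245\,V+V^2/2}{5.37\times10^{10}}. \tag{16}$$

The escape velocity at $r_h$ is 41 km/s, and the Hubble velocity at the outer radius is 34 km/s. Galaxies around the Local Group have a line-of-sight dispersion of about 25 km/s [19]. If the dark matter moves as the galaxies do, $V=100$ km/s is thus a reasonable ceiling.

We collect the resulting constraints:

1) The Chaplygin gas, $\alpha=1$, cannot both form the haloes of galaxies and produce the observed acceleration, for any value of $A$ or of the collapsed fraction.

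2) For every $\alpha$, the acoustic scale exceeds its $\Lambda$CDM value by at most about $0.2\%$. At fixed physical densities, $H_0$ can be raised by at most about 0.7 km/s/Mpc, or 0.15 km/s/Mpc in the clustered scenario. The value $H_0\simeq70$ km/s/Mpc allowed in Ref. [12] cannot be reached in this way.

3) The clustered models with $0.97\le f<1$, previously allowed up to $\alpha=1$, require $\alpha<2.5\times10^{-6}$.

4) One isolated dwarf with $V\le100$ km/s implies $\alpha<6\times10^{-7}$. Even $V=500$ km/s gives $\alpha<4.7\times10^{-6}$, below the linear-theory limit of Ref. [6].

5) If lengths and velocities are scaled as $M^{1/3}$, the dwarf limit scales as $M^{2/3}$. It becomes $\alpha<1.3\times10^{-7}$ for $M=10^9M_\odot$ and $V=46$ km/s.

## 4 Discussion and Outlook

In the GCG model the dense gas that acts as dark matter and the diffuse gas that acts as dark energy share one scalar field. That field advances at rates which differ by an amount of order $\alpha$ in the two regimes. Over several Gyr the difference builds up a gradient, which is a fluid velocity and cannot exceed the speed of light. Haloes can therefore persist beside slowly moving diffuse gas only if $\alpha$ is very small.

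This replaces the limit $\alpha\lesssim0.6$ of Ref. [4] by one of order $10^{-6}$ or below. Unlike the limits of Refs. [5–7,13], it does not assume that the gas is smooth. For the clustered models of Refs. [9,11,12] it reduces the allowed range of $\alpha$ by more than five orders of magnitude. We do not reach the smallest figure in Ref. [13], $10^{-9}$, which is the condition for a smooth, highly concentrated halo to retain its simulated profile.

The four inequalities rest on different information. Eqs. (11) and (13) assume nothing about the motion of the diffuse gas, but they require the description (2) to hold everywhere. Eqs. (7) and (8) require it only outside collapsed cores. Their numerical use, however, needs a velocity for the dark fluid, which must be taken from the model under test or inferred from galaxies. Without that input, they do not exclude large $\alpha<1$ with a rapidly moving or empty medium between the haloes, although Eq. (11) still applies to such a state.

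Our results do not cover non-adiabatic or interacting models that merely share the GCG expansion history. Nor do they cover fields with spacelike gradients [20], which are not fluids obeying Eq. (1), or flows in which vortices or dissipation destroy the potential $\theta$ between a halo and its surroundings. A viable clustered model would have to invoke such additional physics and show that its haloes survive.

Finally, Eqs. (7) and (11) use only that $\mu$ increases with density towards a finite limit, and Eq. (8) uses concavity as well. They therefore apply to any purely kinetic unified model with these properties.
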